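# Stable Connectedness of the Moduli Space of Complete Constant Mean Curvature Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal M_{g,k}$ be the moduli space of complete, Alexandrov embedded surfaces in $\mathbb R^3$ with mean curvature one, genus $g$ and $k$ ends. We prove that these spaces become connected when thin ends are added. Any two elements of $\mathcal M_{g,k}$, degenerate or not, lie in the boundary of a single connected family of nondegenerate surfaces in $\mathcal M_{g,K}$, for every sufficiently large $K$. Thus the genus is the only invariant of deformations in which ends may appear and disappear with vanishing necksize. The proof replaces the equation $H=1$ by the inequality $H\ge1$. A family of surfaces satisfying the inequality is followed closely by solutions of the equation with many thin Delaunay ends.

## I. Introduction

The local deformation theory of complete constant mean curvature surfaces in $\mathbb R^3$ is well understood. Much less is known about when two such surfaces can be deformed into one another. We answer this question in every genus, provided that the number of ends may change.

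The mean curvature $H$ is the sum of the principal curvatures. A surface is *Alexandrov embedded* if it is the boundary of a properly immersed 3-manifold $\Omega$. We use the outward normal, so that balls have $H>0$. A *CMC surface* will mean a connected, Alexandrov embedded surface of finite topology with $H\equiv1$. The basic examples are the sphere of radius 2 and the unduloids of Delaunay, among which we count the unit cylinder. Korevaar, Kusner and Solomon [9] showed that each end of a CMC surface is asymptotic to an unduloid. The smallest radius of this unduloid is the *necksize* of the end.

Let $\mathcal M_{g,k}$ be the space of CMC surfaces of genus $g$ with $k$ ends, modulo rigid motions. A surface is *nondegenerate* if its Jacobi operator
$$L=\Delta+|A|^2 \tag{1.1}$$
has no $L^2$ nullspace. Kusner, Mazzeo and Pollack [11] proved that $\mathcal M_{g,k}$ is locally a real analytic variety. They also proved that for $k\geq3$ the nondegenerate surfaces form a real analytic orbifold $\mathcal M^*_{g,k}$ of dimension $3k-6$.

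Many examples come from gluing, beginning with the work of Kapouleas [7] and of Mazzeo and Pacard [13]. Grosse-Brauckmann, Kusner and Sullivan [6] classified the genus zero surfaces with coplanar ends, which are all nondegenerate [5]. In particular, $\mathcal M_{0,3}$ is connected. Kusner [10, §4] asked whether $\mathcal M_{g,k}$ is connected in general.

Mazzeo, Pacard and Pollack [14] raised the same question. They also showed that a thin end can be attached at any point of a nondegenerate surface, so that the spaces with different $k$ fit together. We say that a sequence $\Sigma_i\in\mathcal M_{g,K}$ *pinches* to $\Sigma\in\mathcal M_{g,k}$ if the $\Sigma_i$ can be parametrized by the complement of $K-k$ points in $\Sigma$ so that

- they converge smoothly on compact sets to $\Sigma$;
- the asymptotic unduloids of the $k$ old ends converge to those of $\Sigma$;
- the necksizes of the $K-k$ new ends tend to zero.

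If the $\Sigma_i$ belong to a set $\mathcal U$, we say that $\Sigma$ lies in the *boundary* of $\mathcal U$. Our main result is the following.

**Theorem 1.2.** *Let $\mathcal C\subset\mathcal M_{g,k}$ be any compact set, for example any pair of surfaces. For every sufficiently large $K$ there is a single connected component of $\mathcal M^*_{g,K}$ whose boundary contains $\mathcal C$.*

**Corollary 1.3.** *For each $g\ge0$, the space $\bigcup_k\mathcal M_{g,k}$ of all CMC surfaces of genus $g$ is connected, in any topology which induces the usual one on each $\mathcal M_{g,k}$ and in which pinching sequences converge.*

A thin end pulls on a surface with a force proportional to its necksize. Many thin ends should therefore act as an additional pressure, which may be any nonnegative function. This is what happens.

**Theorem 1.4.** *Let $S$ be a smooth, connected, Alexandrov embedded surface of genus $g$, with $k\ge0$ ends which are exponentially asymptotic to unduloids and bound solid tubes. Suppose that $H\ge1$ and $H\not\equiv1$. For every large $n$ there is a surface in $\mathcal M^*_{g,k+n}$ obtained from a normal graph over $S$ by replacing $n$ disjoint discs with annular ends. Its other $k$ ends have the same asymptotes as $S$. The $C^1$ norm of the graph function, the diameters of the discs and the new necksizes tend to zero as $n\to\infty$.*

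**Corollary 1.5.** *Any finite collection of half-unduloids in $\mathbb R^3$ occurs among the asymptotes of a nondegenerate CMC surface of any given genus, whose other ends are arbitrarily thin.*

Theorem 1.4 is a special case of Theorem 4.1, which treats families. The remaining statements are proved in §6.

**Remark 1.6.** Theorem 1.2 answers the stable form of Kusner's question. It does not decide whether an individual $\mathcal M_{g,k}$ is connected, and it gives no bound for $K$. The connecting surfaces are Alexandrov embedded, but need not be embedded even when those in $\mathcal C$ are.

The analysis of one thin end in §§2 and 3 follows ideas of [13] and [14]. We give proofs because we need estimates that can be summed over arbitrarily many ends. That many small holes produce an effective term in an elliptic equation is familiar from homogenization theory [4].

In §5 we reduce a mean convex domain to balls joined by thin tubes. Buzano, Haslhofer and Hershkovits [2] did this for embedded domains using mean curvature flow with surgery; see also [3]. We need the immersed case, and prove it by Morse theory, in the spirit of Lawson and Michelsohn [12], Sha [15] and Wu [16].

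## II. Background Material

For a surface of revolution $|x|=\rho(z)$, put $m=\rho/\sqrt{1+\rho_z^2}$. Then
$$H=\frac1{\rho(1+\rho_z^2)^{1/2}}-\frac{\rho_{zz}}{(1+\rho_z^2)^{3/2}},\qquad m_z=H\rho\rho_z. \tag{2.1}$$
When $H\equiv1$, the flux $a=m-\rho^2/2$ is constant, and the surface is an unduloid exactly when $a>0$. Its period $2\pi\ell$ is a smooth function of the Cauchy data of $\rho$, with $\ell=1$ for the cylinder.

### Admissible Families

Fix a surface $M$ of genus $g$ with $k$ ends. Choose coordinates $(s,\theta)\in[0,\infty)\times S^1$ on each end, and a metric which is cylindrical there. Extend $s$ smoothly to $M$.

Let $\mathcal P$ be a compact metric space. A family $f_t$, $t\in\mathcal P$, of smooth Alexandrov embeddings of $M$ is *admissible* if it is continuous in $C^\infty_{\rm loc}$, each bounded 3-manifold is a compact set together with $k$ solid tubes, and on each end
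$$f_t(s,\theta)=R_t\big(\rho_t(\ell_ts)e^{i\theta},\ \ell_ts\big)+O(e^{-\lambda s}). \tag{2.2}$$
Here $\lambda>0$, and the estimate holds for each derivative, uniformly in $t$. The rigid motion $R_t$ and the unduloid profile $\rho_t$, of period $2\pi\ell_t$, depend continuously on $t$.

We use the standard theory in the following form.

**Theorem 2.3** [8], [9], [11]. *Every CMC surface has an admissible parametrization, and admissible families of CMC surfaces are continuous in $\mathcal M_{g,k}$. Each point of $\mathcal M_{g,k}$ has a neighborhood parametrized admissibly by a neighborhood in a real analytic variety. The set $\mathcal M^*_{g,k}$ is open and locally connected. An $L^2$ Jacobi field on an end decays exponentially.*

### The Jacobi Operator on a Delaunay End

A rotational surface with mean curvature $h>0$ and flux $a\geq 0$ has the conformal parametrization
$$X(s,\theta)=(\rho e^{i\theta},z),\qquad z'=a+h\rho^2/2,\qquad \rho'^2+z'^2=\rho^2,\qquad \rho''=\rho-h\rho z'.$$
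For $a=0$ it is a sphere, and for $a>0$ it is a dilated unduloid. The principal curvatures are $h/2\pm a/\rho^2$, and are at most $1/\rho$ in absolute value. Hence
$$\mathcal L:=\rho^2L=\partial_s^2+\partial_\theta^2+V(s),\qquad 0\le V=\frac{h^2\rho^2}2+\frac{2a^2}{\rho^2}\le2. \tag{2.4}$$

On $M$ or on $[0,\infty)\times S^1$, let $W^j_\mu=e^{-\mu s}W^{j,4}$, with norm $\|\cdot\|_{j,\mu}$. Let $\mathcal T$ be the space of traces of $W^{2,4}$ functions on $S^1$. For $b\in\mathbb R^3$, put $\alpha_b=b_0+e^{-s}(b_1\cos\theta+b_2\sin\theta)$.

**Lemma 2.5.** *Let $1<\mu<\sqrt2$. On the half-cylinder, the map*
$$W^2_\mu\times\mathbb R^3\to W^0_\mu\times\mathcal T,\qquad (w,b)\mapsto\big(\mathcal Lw,\ (w+\alpha_b)|_{s=0}\big)$$
*is an isomorphism, and its inverse is bounded independently of $a$ and $h$. On a fixed unduloid it is an isomorphism for every $\mu\in(0,\sqrt2)$.*

*Proof.* We solve $\mathcal Lw=F$ by separating variables. In the modes $j=0,\pm1$ the homogeneous equation is $y''=(j^2-V)y$. Since $|1+j^2-V|\le2$, its fundamental matrix has norm at most $e^{|s-s'|}$. For $\mu>1$, integration from infinity therefore gives the unique solution in $W^2_\mu$, with a uniform bound. The boundary condition then determines $b$.

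On a fixed unduloid, the solutions in these modes come from rigid motions and from changing the unduloid. The fundamental matrix then grows at most linearly, and any $\mu>0$ will do.

On the span of the modes $|j|\ge2$, the operator $-\mathcal L$ is coercive. The function $n(s)=\|w(s,\cdot)\|_{L^2}$ satisfies $n''\ge2n-\|F(s,\cdot)\|_{L^2}$ weakly. This gives uniqueness. Solving on finite cylinders and passing to the limit gives a solution with
$$n(s)\le n(0)e^{-\sqrt2s}+\int_0^\infty e^{-\sqrt2|s-s'|}\|F(s',\cdot)\|_{L^2}\,ds'.$$
Young's inequality and local elliptic estimates finish the proof. ∎

We record two consequences. First, the Jacobi operator of an asymptotically Delaunay end differs from its model by exponentially small terms. Repeated use of the lemma shows that an $L^2$ Jacobi field on the end lies in $W^2_\mu$ for every $\mu<\sqrt2$, in the conformal coordinate.

Second, let $f_t$ be admissible and let $\delta>0$ be small. Patching parametrices shows that the operators $L_t:W^2_\delta\to W^0_\delta$ are Fredholm, as in [11]. They are norm continuous in $t$, because the period in (2.2) is fixed. In particular
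$$\|v\|_{2,\delta}\le C\big(\|L_tv\|_{0,\delta}+\|v\|_{C^1}\big) \tag{2.6}$$
uniformly in $t$. The $C^1$ norm is unweighted, and the inclusion $W^2_\delta\subset C^1$ is compact.

## III. A Single Thin End

Let $\mathbb D$ be the closed unit disc and let $\mathcal A=\{\frac12\le|x|\le\frac34\}$. Fix a cutoff $\vartheta$ equal to 0 for $|x|\le\frac12$ and to 1 for $|x|\ge\frac34$. With the upward normal, the mean curvature of a graph is $H(u)=-\operatorname{div}\mathbf T(\nabla u)$, where $\mathbf T(p)=p/\sqrt{1+|p|^2}$.

**Proposition 3.1.** *Let $\phi\in\mathcal T$, $a\ge0$ and $h>0$, with $\eta=\|\phi\|_{\mathcal T}+a+h$ sufficiently small. There is an immersed half-cylinder $Y(\phi,a,h)$ of mean curvature $h$, bounded by the graph of $\phi$ over $\partial\mathbb D$ and depending continuously on the data, with the following properties.*

(a) *If $a=0$, then $Y$ is the graph of a function $U_0$ on $\mathbb D$, smooth in the interior, with one point removed. If $a>0$, then $Y$ consists of the graph of a function $U$, defined outside a disc lying within $O(\eta)$ of the origin, and an embedded tube rising from it. The tube is exponentially asymptotic to a dilated unduloid with neck radius at most $2a$.*

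(b) *Put $\tilde U=U_0+\vartheta(U-U_0)$, where $U_0$ has the same $\phi$ and $h$ as $U$. Then $E=H(\tilde U)-h$ is supported in $\mathcal A$, and*
$$\|E\|_{C^1}\le Ca,\qquad \int_{\mathbb D}E\,dx=2\pi a\,(1+O(\eta)). \tag{3.2}$$

(c) *Let $a>0$, and let $v$ be an $L^2$ Jacobi field on $Y$, smooth up to the boundary. There is a function $\tilde v\in W^{2,4}(\mathbb D)$, equal to $v$ for $|x|\ge\frac34$, with*
$$\tilde v(0)=0,\qquad\nabla\tilde v(0)=0,\qquad\|\Delta\tilde v\|_{L^4}\le o(1)\|\nabla^2\tilde v\|_{L^4}. \tag{3.3}$$
*Here $o(1)\to0$ as $\|\phi\|_{C^5}+a+h\to0$.*

*Proof.* Fix $\mu=5/4$. Take the rotational surface $X$ of §2 with $\rho(0)=1$, $\rho'(0)<0$ and $z(0)=0$, and let $N$ be its normal. For $s\le2$ it is within $O(\eta)$ of the flat annulus $(e^{-s+i\theta},0)$, and $N$ is within $O(\eta)$ of $e_3$. Since $|\rho'|\le\rho$, we have $e^{-s}\le\rho\le e^s$ for all $s\geq 0$.

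Let $\zeta(s)$ be a cutoff equal to 0 for $s\le1$ and to 1 for $s\ge2$. Put $\nu=(1-\zeta)e_3+\zeta N$. Let $R_b$ be the exponential of the Killing field which equals $(b_0+b_1x_1+b_2x_2)e_3$ on the plane $z=0$. We look for
$$Y=(1-\zeta)(X+w\nu)+\zeta R_b(X+w\nu)$$
with $w|_{s=0}=\phi$ and $\mathcal N(w,b):=\rho^2(h-H_Y)=0$.

After dilation by $1/\rho(s_0)$, the piece $s_0\le s\le s_0+1$ of $X$ has uniformly bounded geometry. Moreover
$$(|w|+|\nabla w|)/\rho\le Ce^{(1-\mu)s}\|w\|_{2,\mu}.$$
So $\mathcal N:W^2_\mu\times\mathbb R^3\to W^0_\mu$ is defined on a ball of fixed radius and has uniformly bounded second derivative. Its differential at the origin is
$$(w,b)\mapsto\mathcal L\big(w-(1-\zeta)\alpha_b\big)$$
up to an operator of norm $O(\eta)$, because $\alpha_b$ is harmonic. Apply Lemma 2.5 to $w-(1-\zeta)\alpha_b$. The inverse function theorem gives a unique small solution, and $\|w\|_{2,\mu}+|b|\le C\eta$.

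By interior estimates, every derivative of $w$ is $O(\eta e^{-\mu s})$ away from $s=0$. These bounds and uniqueness show that $Y$ depends continuously on the data, in $C^1_{\rm loc}$ and smoothly for $s>0$. This includes the value $a=0$.

(a) Suppose $a>0$. The neck radius lies in $[a,2a]$. Let $s_a$ be the first value of $s$ with $\rho=3a$. For $s\le s_a$, the surface $X$ is a graph of bounded slope, and $Y-X$ has gradient $O(\eta)$ with respect to $x$. So this part of $Y$ is also a graph of bounded slope.

For $s\ge s_a$ we have $e^{-s}\le3a$, and hence $|w|\le C\eta a$. The meridian of $X$ is a graph over the axis, with curvature at most $1/a$ and distance at least $a$ from the axis. So $X$ has an embedded tubular neighborhood of width comparable to $a$, and this part of $Y$ is an embedded tube.

If $a=0$, the first argument applies for all $s$. The graph function $U_0$ has gradient $O(\eta)$. It is a weak solution across the puncture, and so is smooth there.

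(b) There is nothing to prove if $a=0$. Otherwise let $\Gamma$ be the inner boundary of the domain of $U$. The difference $y=U-U_0$ vanishes on $\partial\mathbb D$ and solves a uniformly elliptic equation
$$\operatorname{div}(\mathbf B\nabla y)=0,\qquad \mathbf B\nabla y=\mathbf T(\nabla U)-\mathbf T(\nabla U_0).$$
The curve $\Gamma$ has length $O(a)$. Comparing $Y$ with $X$, and using $|\nabla U_0|\le C\eta$, we find
$$\operatorname{osc}_\Gamma y\le C\eta a,\qquad\int_\Gamma\mathbf B\nabla y\cdot n=-2\pi a\,(1+O(\eta)),$$
where $n$ points away from the small disc. The divergence theorem now gives the second part of (3.2).

Write $y=y_1+y_2$, where both terms solve the same equation and vanish on $\partial\mathbb D$, and $y_1$ is constant on $\Gamma$. By the maximum principle we can arrange that $|y_2|\le C\eta a$. Interior estimates on $|x|=\frac12$ show that the flux of $y_2$ is $O(\eta a)$, so that of $y_1$ is $O(a)$.

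The function $y_1$ has one sign. Let $c=\min_{|x|=1/2}|y_1|$, and test its equation with $\min(|y_1|,c)$. This gives
$$c^2\le C\int|\nabla\min(|y_1|,c)|^2\le Cca.$$
By Harnack's inequality, $|y|\le Ca$ on a neighborhood of $\mathcal A$. Interior estimates give the first part of (3.2).

(c) Put $\psi=v/\langle\partial_wY,N_Y\rangle$. By §2, $\psi\in W^2_\mu$. It lies in the nullspace of $\partial_w\mathcal N(w,b)=\mathcal L+O(\eta)$.

Let $P$ be the harmonic function on $\mathbb D$ whose boundary values are the modes $|j|\ge2$ of $\psi(0,\cdot)$. Then $P$ and $\nabla P$ vanish at the origin. Transplanted by $x=e^{-s+i\theta}$, the function $P$ decays like $e^{-2s}$. Since $V\le\min(2,C\eta^2e^{2s})$, we have $\|\mathcal LP\|_{0,\mu}=o(1)\|P\|_{2,\mu}$. The boundary values of $\psi-P$ contain only the modes $0,\pm1$, so Lemma 2.5 gives
$$\|\psi-P\|_{2,\mu}=o(1)\|P\|_{2,\mu}.$$

On $\frac12\le|x|\le1$ we have $v/\psi=(1+|\nabla U|^2)^{-1/2}$, which tends to 1 in $C^2$ by Schauder estimates. On this annulus the change of variables $\rho e^{i\theta}\mapsto e^{-s+i\theta}$ extends to a diffeomorphism $\Theta$ of $\mathbb D$, which fixes the origin and tends to the identity in $C^2$. Take $\tilde v=\vartheta v+(1-\vartheta)P\circ\Theta$. Then $\|\Delta\tilde v\|_{L^4}=o(1)\|\tilde v\|_{W^{2,4}}$. Since $\tilde v$ and $\nabla\tilde v$ vanish at the origin, Morrey's inequality gives (3.3). ∎

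## IV. Many Thin Ends

In this section $f_t$, $t\in\mathcal P$, is an admissible family with
$$H(f_t)=1+\kappa(t)\sigma_t.$$
We assume that $\kappa\ge0$ is continuous, that $\sigma$ is continuous on $\mathcal P\times M$, and that $0\le\sigma_t\le Ce^{-\lambda s}$ and $\sigma_t\not\equiv0$ for every $t$. Put $\mathcal P_+=\{\kappa>0\}$. No nondegeneracy is assumed.

**Theorem 4.1.** *For every large $n$ there are a compact metric space $\mathcal F_n$ and continuous maps $\pi:\mathcal F_n\to\mathcal P$ and $\Phi:\pi^{-1}(\mathcal P_+)\to\mathcal M^*_{g,k+n}$ with the following properties.*

(a) *The image of every path in $\mathcal P$ is the projection of a connected subset of $\mathcal F_n$.*

(b) *If $\pi(e_i)\in\mathcal P_+$ and $\pi(e_i)\to t\notin\mathcal P_+$, then $\Phi(e_i)$ pinches to $f_t$.*

(c) *The surface $\Phi(e)$ is related to $f_{\pi(e)}$ as in Theorem 1.4.*

*Proof.* We first solve for a surface on which each thin end is replaced by the disc $\tilde U$ of Proposition 3.1. Throughout, $o(1)$ refers to $n\to\infty$ and is uniform in the other variables.

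### The Linear Problem

Fix a small $\delta\in(0,\lambda)$. The annihilator of the range of $L_t:W^2_\delta\to W^0_\delta$ consists of solutions of $L_tu=0$. A nonzero solution cannot vanish on the open set $\{\sigma_t>0\}$. Since $\mathcal P$ is compact, there is therefore a finite dimensional space $\Xi\subset C_c^\infty(M)$ such that
$$W^2_\delta\times\Xi\to W^0_\delta,\qquad(w,\xi)\mapsto L_tw+\sigma_t\xi \tag{4.2}$$
is surjective for every $t$. We write $|\xi|$ for the supremum norm.

Let $\nu_t$ be the normal of $f_t$. For $\|w\|_{C^1}$ small, the mean curvature of $f_t+w\nu_t$ has the form $-a_t^{ij}(w,\nabla w)\nabla_{ij}w+b_t(w,\nabla w)$. Put
$$L_{t,u}w=a_t^{ij}(u,\nabla u)\nabla_{ij}w-\Big[\int_0^1Db_t(\tau u,\tau\nabla u)\,d\tau\Big](w,\nabla w).$$
Then $L_{t,0}=L_t$, and
$$H(f_t+w\nu_t)=H(f_t)-L_{t,w}w. \tag{4.3}$$
The operator $L_{t,u}$ is norm continuous in $(t,u)\in\mathcal P\times C^1$. By a partition of unity in $t$ and a Neumann series, there is an $\epsilon_0>0$ such that for $\|u\|_{C^1}\le\epsilon_0$ the map $(w,\xi)\mapsto L_{t,u}w+\sigma_t\xi$ has a right inverse $G_{t,u}$, which is uniformly bounded and norm continuous.

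### The Fixed Point Problem

Choose $p_1,\dots,p_n$ successively in $Z_n=\{s\le\log n\}$, each as far as possible from the previous ones. Let $d$ be their least mutual distance. Then $d\to0$, and $Z_n$ has a partition into sets $V_j\subset B(p_j,2d)$. Put $r=cd$, where $c$ is a small fixed constant.

For a constant $\Lambda$ to be chosen, let
$$\mathcal K=\{(w,\xi):\ \|w\|_{2,\delta}\le\Lambda,\ \|w\|_{C^1}\le\epsilon_0,\ |\xi|\le1\}.$$
Given $(t,w,\xi)\in\mathcal P\times\mathcal K$, let $S$ be the surface $f_t+w\nu_t$. Write $S$ near $p_j$ as a graph over its tangent plane, and dilate by $1/r$. This gives a function $u_j$ on $\{|x|\le2\}$ with $\|u_j\|_{W^{2,4}}\le C(\Lambda)r^{1/2}$. The corresponding subsets of $M$ are disjoint if $c$ is small. We call the part $|x|\le1$ the *$j$-th cell*. The trace $\phi_j=u_j|_{\partial\mathbb D}$ is continuous in $(t,w)$, because composition and inversion of maps are continuous in $W^{2,4}$.

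Define a density $\hat\sigma$ and fluxes $a_j$ by
$$\hat\sigma(p)=\sigma_t(p)\,|\kappa(t)+\xi(p)|,\qquad 2\pi ra_j=\int_{V_j}\big(\hat\sigma+r\kappa(t)e^{-\lambda s}\big)\,dA_S.$$
The last term makes every $a_j$ positive when $\kappa(t)>0$. Let $Y_j$, $\tilde U_j$ and $E_j$ be given by Proposition 3.1 for the data $(\phi_j,a_j,r)$. Let $F$ be the function on $M$ which equals $E_j/r$ on the $j$-th cell and vanishes elsewhere. Put $\omega=\kappa(t)+|\xi|$. By (3.2),
$$|F|+\hat\sigma\le C\omega e^{-\lambda s}, \tag{4.4}$$
where $C$ is independent of $\Lambda$ once $n$ is large.

Also by (3.2), the integral of $F\,dA_S$ over the $j$-th cell is $2\pi ra_j(1+o(1))$. This cell and $V_j$ both lie within $Cr$ of $p_j$, and the densities of the measures $dA_S$ are equicontinuous. Hence
$$\int_M(\hat\sigma-F)\varphi=o(1)\,\omega\qquad\text{for each }\varphi\in C_c(M). \tag{4.5}$$

Now define
$$\Psi_t(w,\xi)=G_{t,w}(\hat\sigma-F).$$
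By (4.4) we may fix $\Lambda$ so that the first component has $W^2_\delta$ norm at most $\Lambda$. We claim that
$$\|\Psi_t(w,\xi)\|_{C^1\times\Xi}\le o(1)\,\omega. \tag{4.6}$$
This is trivial when $\omega=0$. Along any other sequence with $n\to\infty$, the functions $(\hat\sigma-F)/\omega$ tend weakly to zero in $W^0_\delta$, by (4.4) and (4.5). A subsequence of the pairs $(t,w)$ converges in $\mathcal P\times C^1$, so the operators $G_{t,w}$ converge in norm. Their limit is compact as a map into $C^1\times\Xi$. This proves (4.6).

Thus for large $n$ the map $\Psi$ takes $\mathcal P\times\mathcal K$ continuously into $\mathcal K$. Its image is precompact. Indeed, for fixed $n$ the functions $F$ are bounded in $C^1$ and supported in a fixed compact set, while $\hat\sigma$ and $G_{t,w}$ range over compact sets.

Let $\mathcal F_n$ be the compact set of triples $(t,w,\xi)$ with $\Psi_t(w,\xi)=(w,\xi)$, and let $\pi$ be the projection. Browder's theorem [1] states that, for a continuous family of self-maps of a compact convex subset of a Banach space, parametrized by $[0,1]$, some connected set of fixed points projects onto $[0,1]$. Applied to the closed convex hull of the image of $\Psi$, it gives (a).

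### Restoring the Ends

At a fixed point, (4.6) gives
$$\|w\|_{C^1}+|\xi|\le o(1)\,\kappa(t). \tag{4.7}$$
In particular $\hat\sigma=\sigma_t(\kappa+\xi)$. Since $L_{t,w}w+\sigma_t\xi=\hat\sigma-F$, equation (4.3) becomes $H_S=1+F$. So $u_j$ and $\tilde U_j$ have the same mean curvature, as a function on $\mathbb D$, and the same boundary values. By the strict monotonicity of $\mathbf T$, they are equal.

Therefore $S$ agrees with the rescaled $Y_j$ near the boundary of the $j$-th cell. For $\kappa(t)>0$ we replace each cell by its $Y_j$. The result is a smooth complete surface $\Sigma=\Phi(t,w,\xi)$ with $H\equiv1$, genus $g$ and $k+n$ ends.

This surface is Alexandrov embedded. The small normal graph $S$ bounds an immersed 3-manifold. In each cell we replace the region under $\tilde U_j$ by the region under the graphical part of $Y_j$, with the solid tube attached.

The continuity of $w$ and of the $Y_j$, together with their uniform exponential estimates, shows that $\Phi$ is continuous. Property (c) follows from (4.7), since $w$ decays and the new necksizes are at most $2ra_j$.

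In the situation of (b), compactness and (4.7) show that $e_i\to(t,0,0)$. So $a_j\to0$, and $Y_j$ converges to a punctured graph of mean curvature $r$ with the same boundary values as the rescaled cell of $f_t$. By uniqueness it is that cell. This proves (b).

### Nondegeneracy

It remains to show that $\Sigma$ is nondegenerate for large $n$. Let $v\ne0$ be an $L^2$ Jacobi field on $\Sigma$.

The function $u_j$ has constant mean curvature $r$ on $\frac34<|x|<2$ and is small in $C^1$, so $\phi_j$ is small in $C^5$. Apply Proposition 3.1(c) in each cell. This turns $v$ into a function $\tilde v$ on $M$ which vanishes at every $p_j$. It belongs to $W^2_\delta$ by §2, and it is nonzero by unique continuation.

Write $[w]=|w|+|\nabla w|+|\nabla^2w|$. By (4.4) and interior estimates, $e^{\delta s}w$ is bounded in $W^{2,8}$. So $[w]+[w]^2$ is bounded in $W^0_\delta$, independently of $n$. Outside the cells, $\tilde v$ is a Jacobi field on $S$, and (4.7) gives
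$$|L_t\tilde v|\le o(1)|\nabla^2\tilde v|+C\big([w]+[w]^2\big)\|\tilde v\|_{C^1}.$$

On a cell, use the coordinates $\hat x=rx$. The metric $|d\hat x|^2$ differs from that of $f_t$ by $o(1)$, and $|\nabla^2\hat x|\le C(1+[w])$. By (3.3), the $L^4$ norms of $\tilde v$, of its gradient and of its flat Laplacian are all $o(1)$ times that of its flat Hessian. So on the cell
$$\|L_t\tilde v\|_{L^4}\le o(1)\|\tilde v\|_{W^{2,4}}+C\|[w]\|_{L^4}\|\tilde v\|_{C^1}.$$

Summing these estimates with the weight $e^{\delta s}$ and using (2.6), we obtain
$$\|\tilde v\|_{2,\delta}\le C\|\tilde v\|_{C^1},$$
with $C$ independent of $n$. Suppose such fields existed for arbitrarily large $n$, and normalize them by $\|\tilde v\|_{C^1}=1$. A subsequence would converge in $C^1$ to a nonzero function. This is impossible, because the points $p_j$ become dense in $M$. ∎

## V. Mean Convex Domains

In this section a *domain* is a compact immersed 3-manifold, possibly disconnected, whose boundary is smooth and has $H>0$. A *spiked domain* may also have finitely many vertices, near which it is congruent to the cone $\{|x|^2\le z^2/2,\ z\le0\}$. Two such objects are *equivalent* if they are joined by a continuous path of them, along which the conical neighborhoods move rigidly. Self-intersections are allowed throughout.

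**Theorem 5.1.** *Any two connected spiked domains with the same number of vertices, and with boundaries of the same genus, are equivalent.*

### Caps and Strings

We use three elementary facts.

(i) By (2.1), a solid of revolution $|x|^2\le q(z)$ has $H>0$ if $q''<2$. This condition is convex in $q$.

(ii) Let $u_0$ and $u_1$ agree to first order at the origin. With $\zeta$ as in §3, put
$$u=u_0+\zeta\big(\log|x|/\log\epsilon\big)(u_1-u_0).$$
Then $u=u_1$ near the origin, and $u=u_0$ for $|x|\ge\epsilon$. For $|x|\le\epsilon$ and $\epsilon\to0$,
$$\nabla^2u(x)=B_x+o(1),\qquad\nabla u(x)=\nabla u(0)+B_xx+o(|x|),$$
where $B_x$ lies on the segment from $\nabla^2u_0(0)$ to $\nabla^2u_1(0)$. In particular, a surface with $H>0$ can be made to agree with a unit sphere near a given point, keeping $H>0$. This can be done continuously in compact families.

(iii) A *cap* is a solid of revolution, cut off from a domain by a flat disc, on which $\rho_z<0$ until $\rho$ reaches zero. It is determined by its base and the function $m(\rho)$. By (2.1), the conditions on this function are $0<m<\rho$ and $dm/d\rho>0$. The cap is a spike if $m=\sqrt{2/3}\,\rho$ near zero. It is smooth if $m/\rho^2$ is a smooth positive function of $\rho^2$. For a given germ of $m$ at the base, the spikes form a nonempty convex set, and so do the smooth caps.

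Let $\Omega^\flat$ be the domain obtained by replacing the spikes of $\Omega$ with smooth caps. By (iii), it is well defined up to equivalence.

**Lemma 5.2.** *The class of a spiked domain $\Omega$ with numbered vertices is determined by the class of $\Omega^\flat$, together with the boundary component containing each tip.*

*Proof.* Choose the smooth caps to have $m=\rho^2$ near zero, so that they end in pieces of unit spheres. Along a path from $\Omega_0^\flat$ to $\Omega_1^\flat$, choose distinct marked points which move from the first set of tips to the second. Make the surface spherical near these points by (ii), and replace a small spherical cap at each of them by a fixed spike. The endpoints of the resulting path are equivalent to $\Omega_0$ and $\Omega_1$ by (iii). ∎

Fix a smooth function $J>0$ with $J''<2$, equal to $z^2/2$ for $z\le-1$ and constant for $z\ge0$. To attach a *string* to two vertices, join them by an immersed arc which continues their axes near its ends. Replace each conical tip by the profile $q=\epsilon^2J(z/\epsilon)$, and continue with the tube of constant radius about the arc. For small $\epsilon$ the result has $H>0$.

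A generic one-parameter family of arcs in $\mathbb R^3$ is immersed. So any two choices of arc are homotopic, and an arc can be carried along a path of spiked domains. By Lemma 5.2, adding two spikes and a string is a well defined operation on equivalence classes, once the boundary components containing the feet are given. These operations commute, because the feet can be placed away from the other strings.

### Morse Theory

Call a smooth function *2-convex* if its Hessian has positive trace on every 2-plane. Its compact regular sublevel sets are domains.

**Lemma 5.3.** *Every domain is equivalent to a regular sublevel set of a 2-convex Morse function with distinct critical values. Near each critical point the function may be taken to be $c+|x|^2+z^2$ or $c+|x|^2-z^2/2$, in Euclidean coordinates.*

*Proof.* Let $d$ be the distance to the boundary in the flat metric of $\Omega$. Given an interior point $p$, choose a nearest boundary point. The principal curvatures there are at most $1/d(p)$. Take a small tangent patch lying outside $\Omega$, with slightly smaller principal curvatures $k_1,k_2$ which still satisfy $k_1+k_2>0$.

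The distance $\tilde d$ to this patch is smooth near $p$, and $\tilde d\ge d$ with equality at $p$. The Hessian of $-\log\tilde d$ at $p$ has eigenvalues
$$\frac1{d^2},\qquad\frac{k_1}{d(1-dk_1)},\qquad\frac{k_2}{d(1-dk_2)}.$$
Each of the last two exceeds $-1/d^2$ and is at least $k_i/d$. So the sum of any two is positive. Hence $-\log d$ is subharmonic on every plane, in the barrier sense.

Euclidean mollification is well defined in the interior of $\Omega$ and preserves this property. Adding a small multiple of the squared distance to the origin of $\mathbb R^3$ gives a 2-convex function $u$. For small $d_0$, and much smaller perturbations, the set $\{u\le-\log d_0\}\subset\{d>d_0/2\}$ is smoothly close to $\{d\ge d_0\}$. It is therefore equivalent to $\Omega$.

Perturb $u$ to be Morse with distinct critical values. Each Hessian has at least two positive eigenvalues. In its principal axes, the segment joining it to the appropriate model consists of nonsingular 2-convex forms. So (ii) gives the normal forms without creating critical points. ∎

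**Lemma 5.4.** *If $c$ is the value of such a function at a saddle, then for small $\epsilon>0$ the domain $\{u\le c+\epsilon\}$ is equivalent to $\{u\le c-\epsilon\}$ with a string attached.*

*Proof.* Near the saddle, $\{u\le c\}$ is the solid with profile $q=z^2/2$, say for $|z|\le z_0$. Let $\chi$ be an even cutoff supported in $(-z_0,z_0)$ and equal to 1 near zero. Away from the saddle, the level sets $\{u=c\pm\epsilon\}$ are small perturbations of $\{u=c\}$. So $\{u\le c\pm\epsilon\}$ is equivalent to the domain $\Omega_\pm$ obtained from $\{u\le c\}$ by changing the profile to $z^2/2\pm\epsilon\chi$.

For small $e>0$, let $\Omega'$ be the spiked domain with profile $(|z|-e\chi)^2/2$ on $e\le|z|\le z_0$. By (iii), $\Omega'^\flat$ is equivalent to $\Omega_-$. Attach a thin string along the segment between the two vertices. The resulting profile is positive, satisfies $q''<2$, and equals $z^2/2$ near $\pm z_0$. By (i), linear interpolation joins it to the profile of $\Omega_+$. ∎

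*Proof of Theorem 5.1.* We first show that two balls joined by a string are equivalent to a ball. Take $u=|x|^2+\psi(z)$, where $\psi$ is a double well with $\psi''\ge-1$ and $\psi=-z^2/2$ near zero. Each component of a regular sublevel set is a solid of revolution with $q''<2$, over some interval $[z_1,z_2]$. Interpolating $q$ with $(z-z_1)(z_2-z)$ deforms it to a ball. The proof of Lemma 5.4, applied at the saddle, gives the assertion.

Next we show that every connected domain is equivalent to a ball with strings. Use Lemma 5.3 and induct on the number of critical points. If there is only one, a low sublevel set is a round ball. Otherwise connectedness forces the highest critical point to be a saddle. By Lemma 5.4 and induction, the domain is equivalent to one or two balls with strings. If there are two, some string joins them. Attaching that string first reduces them to one ball.

The boundary is therefore connected, and the number of strings is its genus. This proves the theorem when there are no vertices. Lemma 5.2 gives the general case. ∎

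## VI. The Moduli Space

We now construct the families to which Theorem 4.1 will be applied. The first step is to move off a CMC surface, which may be degenerate.

**Lemma 6.1.** *Let $f_t$ be an admissible family of CMC surfaces, and fix $t_0$. For $t$ near $t_0$ and small $\tau\geq0$ there is an admissible family $f_{t,\tau}$ with $f_{t,0}=f_t$ and $H(f_{t,\tau})=1+\tau\sigma_{t,\tau}$. The functions $\sigma_{t,\tau}\ge0$ vary continuously, are not identically zero, and have fixed compact support.*

*Proof.* We first find $\sigma_0\in C^\infty_c(M)$ in the range of $L_{t_0}:W^2_\delta\to W^0_\delta$, with $\sigma_0\ge0$ and $\sigma_0\not\equiv0$. The nonnegative functions in $C_c^\infty(M)$ project to a convex cone in the finite dimensional cokernel. If this cone were proper, there would be a nonzero Jacobi field $u\ge0$. Then $u>0$, and every compact subdomain of the surface would be stable. But the sphere and every asymptotically Delaunay end contain unstable subdomains. So the cone is the whole cokernel. Take any nonzero nonnegative function, and add one with the opposite image to obtain $\sigma_0$.

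Choose $\Xi$ as in (4.2) for $\sigma_0$, and consider the equation
$$L_{t,\tau w}w+\sigma_0(1+\xi)=0.$$
At $(t,\tau)=(t_0,0)$ it has a solution with $\xi=0$. Its differential in $(w,\xi)$ there is surjective, with finite dimensional kernel. The implicit function theorem gives solutions depending continuously on $(t,\tau)$. By (4.3), the surface $f_t+\tau w\nu_t$ has $H=1+\tau\sigma_0(1+\xi)$. Elliptic regularity shows that the family is admissible. ∎

**Lemma 6.2.** *Any two admissible surfaces of genus $g$ with $k$ ends, satisfying $H\ge1$ and $H\not\equiv1$, are joined by an admissible path of such surfaces, up to reparametrization.*

*Proof.* A *core* is a compact connected immersed 3-manifold bounded by $k$ flat discs and a surface of genus $g$ with $H>0$. We require it to be a solid of revolution $|x|\le\rho(z)$ near each disc. Call it *small* if $H>1$, and if $m-\rho^2/2>0$ at each disc.

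A small core has a *completion*. Over the last $\epsilon$ of each profile, use a cutoff to lower the prescribed mean curvature to 1, and solve (2.1) forward. For small $\epsilon$ the flux remains positive, so the profile continues as an unduloid. A path of small cores thus gives an admissible path with $H\ge1$ and $H\not\equiv1$. So does a change in $\epsilon$.

Any two cores are joined by a path of cores. To see this, prolong each profile, making it concave until $\rho_z<0$, and close it with a spike. Slide each disc toward its vertex, and apply Theorem 5.1.

Dilation by a factor $c\le1$ preserves smallness, and for sufficiently small $c$ it makes an entire path of cores small. So any two small cores are joined through small cores.

It remains to join a given surface $f$ to the completion of a small core. Write each end as a cylindrical graph $\rho(z)+O(e^{-\lambda z})$, for some $\lambda>0$. For small $\tau>0$, dilate $f$ by $1-\tau$, so that $H\ge1+\tau$. Define $T$ by $e^{-\lambda T}=\tau^2$. On $T\le z\le T+1$, cut off the difference between the end and its dilated unduloid. This changes $H$ by $O(\tau^2)$. Truncation at $z=T+2$ gives a small core. Since $H=1+O(\tau)$ on its last unit of length, any $\epsilon\le1$ may be used to complete it. Let $f_\tau$ be the completion with $\epsilon=1$.

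We check that the family $f_\tau$, with $f_0=f$, is admissible at $\tau=0$. The new asymptotic profile $\rho_\tau$ has Cauchy data at $T+2$ within $O(\tau T)$ of those of $\rho$. Both profiles are periodic, and the period depends smoothly on the data. So they differ by $O(\tau T^2)$ on $[0,T+2]$, with all derivatives. In particular $\rho_\tau\to\rho$. On this interval the end of $f_\tau$ differs from its asymptote by
$$O(e^{-\lambda z}+\tau T^2)=O(e^{-\lambda z/3}),$$
and beyond it the difference vanishes. Parametrizing the end by $z=\ell_\tau s$ gives (2.2). ∎

*Proof of Theorem 1.2.* Real analytic varieties are locally triangulable. By Theorem 2.3 and Lemma 6.1, we may therefore cover $\mathcal C$ by finitely many admissible families of CMC surfaces, with compact path connected parameter spaces $\mathcal C_i$, which extend as in Lemma 6.1 over $\mathcal C_i\times[0,\tau_0]$.

By Lemma 6.2, join a point of $\mathcal C_1\times\{\tau_0\}$ to a point of each other $\mathcal C_i\times\{\tau_0\}$, reparametrizing the $i$-th family as necessary. Let $\mathcal P$ be the union of the products and these arcs. Put $\kappa=\tau$ on the products. On the arcs put $\kappa=\tau_0$ and $\sigma=(H-1)/\tau_0$. The hypotheses of §4 hold, and $\mathcal P_+$ is path connected and dense in $\mathcal P$.

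Apply Theorem 4.1 with $n=K-k$. Let $t_0,t_1,\dots$ be dense in $\mathcal P_+$. For each $i$, take a path in $\mathcal P_+$ through $t_0,\dots,t_i$. By part (a), some component $\mathcal U_i$ of $\mathcal M^*_{g,K}$ meets $\Phi(\pi^{-1}(t_j))$ for every $j\le i$.

The compact set $\Phi(\pi^{-1}(t_0))$ meets only finitely many components. So one component $\mathcal U$ occurs infinitely often among the $\mathcal U_i$, and it meets $\Phi(\pi^{-1}(t_j))$ for every $j$. By part (b), its boundary contains $\mathcal C$. ∎

*Proof of Corollary 1.3.* Apply Theorem 1.2 separately to two surfaces of genus $g$. For a common large $k$, each lies in the boundary of a connected subset of $\mathcal M_{g,k}$. Choose one point from each of these subsets, and apply the theorem to that pair. ∎

*Proof of Corollary 1.5.* Prolong each half-unduloid backward to a parallel at which its radius is decreasing in that direction. A cylinder must first be bent slightly inward. Close it with a spike on which $m-\rho^2/2$ is a nondecreasing function of $\rho$. This is possible because that quantity is positive at the base, and it gives $H\ge1$ by (2.1).

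Join these spikes by thin strings to a spiked domain of genus $g$, dilated so that $H>1$. The resulting surface has $H\ge1$ and the prescribed ends, so Theorem 1.4 applies. ∎
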